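\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\tp}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\CYB}{\mathrm{CYB}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Dynamical r-matrices and coboundary Lie bialgebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Donin and Mudrov which identifies
classical dynamical r-matrices over an arbitrary Poisson base algebra with a
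class of coboundary Lie bialgebroids. We observe that the bracket with the
r-matrix of the double is a Chevalley--Eilenberg differential. The differential
of the bialgebroid is a twist of it, and the two conditions defining a dynamical
r-matrix are read off from the curvature of that twist.

We show by an example that the effectiveness assumed in the converse part of the
theorem has to be understood over the base algebra, not over the ground field.
\end{abstract}
{\small \underline{Key words}: Dynamical r-matrix, Poisson base algebra,
Lie bialgebroid, Chevalley--Eilenberg differential.\\
\underline{AMS classification codes}: 17B62, 17B38, 53D17.}
\tableofcontents

\section{Introduction}
In \cite{DM1,DM2}, Donin and Mudrov extended the classical dynamical
Yang--Baxter equation to the case when the parameters are governed by an
arbitrary Lie bialgebra $\h$. Functions on $\h^*$ are then replaced by a Poisson
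base algebra $\Lc_0$, which carries an action of the double $\D\h$. The paper
\cite{DM2} culminates in a theorem identifying such dynamical r-matrices with
certain coboundary Lie bialgebroids over $\Lc_0$ (Theorem 9.6; we use the
numbering of the arXiv version).

For the flat base $\h^*$, this correspondence is the infinitesimal form of the
Poisson groupoids of Etingof and Varchenko \cite{EV}; see Bangoura and
Kosmann-Schwarzbach \cite{BK} and Liu and Xu \cite{LX1}. In \cite{LX2}, Liu and
Xu described all coboundary structures on the Lie algebroid
$TM\oplus(M\times\g)$. The proofs in \cite{LX2} and \cite{DM2} split the Schouten
square of a bivector into four components and examine them in turn. Dynamical
r-matrices were later interpreted through shifted Poisson and Lagrangian
structures, \cite{S,A}. For an arbitrary Poisson base algebra, the proof in
\cite{DM2} is the only one known to us.

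Our aim is a simpler proof in the same generality. The bivector in question has
the form $\Lambda=\varpi+2t$, where $\varpi$ is the r-matrix of $\D\h$. We treat
$\varpi$ as a differential and never compute its Schouten square. The operator
$d=\frac12[\varpi,\cdot\,]$ turns out to be made of the Chevalley--Eilenberg
differentials of the two halves of the double, so $d^2=0$. What remains is the
curvature $2dt+[t,t]$, which takes two lines to find.

The tools are borrowed. The description of Lie bialgebroids by differentials on
Gerstenhaber algebras is due to Kosmann-Schwarzbach \cite{KS}. Twisting such a
differential by a bivector is standard, see \cite{LWX}, and it was applied to
dynamical r-matrices in \cite{LX1,LX2}. The Lie bialgebroids attached to a base
algebra, which underlie our choice of $d$, are described in
\cite[Proposition 9.3 and Example 9.4]{DM2}. From that paper we use only
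definitions.

Our results are these.

We express the square of $[\Lambda,\cdot\,]$ by a single formula, which gives
both parts of the theorem.

We settle the meaning of the hypothesis in the converse part, that $\h^*_{op}$
acts effectively on $\Lc_0$. The term is not defined in \cite{DM2}. The proof
given there uses linear independence over $\Lc_0$, and so does ours. We show that
with linear independence over the ground field the statement would be false.

The text is arranged in the following way.

Section \ref{secDRM} contains the definitions of base algebras and dynamical
r-matrices.

Section \ref{secLA} recalls the Schouten bracket and the Lie algebroid which
enters the theorem.

In Section \ref{secMain} we identify the differential $d$, prove the theorem, and
discuss effectiveness. The proof itself occupies Subsections \ref{subsecCE} and
\ref{subsecThm}.

\section{Dynamical r-matrices}
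\label{secDRM}
\subsection{Lie bialgebras and the double}
In this subsection we set the notation, with the normalizations of \cite{DM2}.

We work over a field $k$ of characteristic zero.\footnote{We divide only by $2$
and $3$, so the arguments apply equally over formal power series.} Repeated
indices are summed. Exterior powers are identified with skew tensors by the
antisymmetrizing projector, so that
$\xi\wedge\zeta=\frac12(\xi\tp\zeta-\zeta\tp\xi)$. We write $\xi\zeta$ for
$\xi\wedge\zeta$.

Let $\h$ be a finite dimensional Lie bialgebra with cobracket $\nu$. In dual
bases $\{h_i\}\subset\h$ and $\{\eta^i\}\subset\h^*_{op}$, the double
$\D\h=\h\bowtie\h^*_{op}$, \cite{Dr}, has the brackets
\begin{equation}
\label{double}
[h_i,h_j]=c_{ij}^m h_m,\qquad
[\eta^i,\eta^j]=b^{ij}_m\eta^m,\qquad
[h_i,\eta^j]=b_i^{jm}h_m-c_{im}^j\eta^m,
\end{equation}
where $\nu(h_m)=-b_m^{ij}\,h_i\tp h_j$. The tensor
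$\theta=\frac12(h_i\tp\eta^i+\eta^i\tp h_i)$ is $\D\h$-invariant. Both $\theta$
and the relations (\ref{double}) are preserved by the interchange
\begin{equation}
\label{swap}
h_i\leftrightarrow\eta^i,\qquad c_{ij}^m\leftrightarrow b^{ij}_m.
\end{equation}

\subsection{Poisson base algebras}
\begin{definition}[\cite{DM1}]
A \emph{Poisson $\h$-base algebra} is a commutative unital algebra $\Lc_0$ with
an action $\tr$ of $\D\h$ by derivations such that
\begin{equation}
\label{base}
(\eta^i\tr f)(h_i\tr f')+(h_i\tr f)(\eta^i\tr f')=0,\qquad f,f'\in\Lc_0.
\end{equation}
\end{definition}
We say that $\h^*_{op}$ acts \emph{effectively} if the map
$\Lc_0\tp\h^*_{op}\to\mathrm{Der}(\Lc_0)$ is injective. In other words, if
$a_i\in\Lc_0$ and $a_i(\eta^i\tr f)=0$ for all $f$, then all $a_i$ vanish. For
functions on a manifold, this holds when the vector fields $\eta^i$ are linearly
independent on a dense set of points. We return to this notion in Subsection
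\ref{subsecEff}.

\subsection{The dynamical Yang--Baxter equation}
Let $\g$ be any Lie algebra containing $\h$. To tell apart the two copies of $\h$
in $\g\oplus\D\h$, we write $x_i$ for $h_i$ regarded as an element of $\g$, and
we put $\nu(x_m)=-b_m^{ij}x_ix_j\in\wedge^2\g$. The Lie algebra $\g\oplus\D\h$
acts on $\Lc_0\tp\wedge^\bullet\g$, with $\D\h$ acting on the first factor and
$\g$ on the second. For $r\in\Lc_0\tp\wedge^2\g$ set
\begin{align}
E_i&=h_i\tr r+[x_i\tp1+1\tp x_i,r]-\nu(x_i)&&\in\Lc_0\tp\wedge^2\g,
\label{E}\\
\varphi&=\Alt(x_i\tp\eta^i\tr r)-\CYB(r)&&\in\Lc_0\tp\wedge^3\g.
\label{phi}
\end{align}
Here $\CYB(r)=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]$ and
\[
\Alt(\xi_1\tp\xi_2\tp\xi_3)=
\xi_1\tp\xi_2\tp\xi_3-\xi_2\tp\xi_1\tp\xi_3+\xi_2\tp\xi_3\tp\xi_1.
\]
\begin{definition}[\cite{DM1,DM2}]
\label{defDRM}
The element $r$ is a \emph{classical dynamical r-matrix} if all $E_i$ vanish and
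$\varphi$ is $(\g\oplus\D\h)$-invariant.
\end{definition}

\section{Some basics on Lie algebroids}
\label{secLA}
\subsection{The Schouten bracket}
Let $\g$ act on $\Lc_0$ by zero. The algebra
$\Lc_0\tp\wedge^\bullet(\g\oplus\D\h)$ carries the Schouten bracket, see
\cite{KS}. This bracket has degree $-1$, extends the Lie bracket of
$\g\oplus\D\h$ and the action $[\xi,f]=\xi\tr f$, and satisfies the graded Jacobi
identity. For $P$, $Q$ of degrees $p$, $q$, our signs are
\[
[P,Q]=-(-1)^{(p-1)(q-1)}[Q,P],\qquad
[P,QR]=[P,Q]R+(-1)^{(p-1)q}Q[P,R].
\]
Write $\ad_P=[P,\cdot\,]$. If $P$ has degree $2$, then $\ad_P$ is an odd
derivation. The Leibniz rule and the Jacobi identity give, respectively,
\begin{align}
\ad_{\xi\zeta}&=\xi\,\ad_\zeta-\zeta\,\ad_\xi
&&\text{for $\xi,\zeta$ of degree $1$},
\label{Leibniz}\\
\ad_{[P,Q]}&=\ad_P\,\ad_Q+\ad_Q\,\ad_P
&&\text{for $P,Q$ of degree $2$}.
\label{Jacobi}
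\end{align}

In this notation, (\ref{phi}) reads
\begin{equation}
\label{phiS}
\tfrac13\varphi=x_i(\eta^i\tr r)-\tfrac14[r,r].
\end{equation}
Indeed, $\CYB(r)=\Alt[r_{12},r_{13}]$ because $r$ is skew, and $\Alt$ is three
times the antisymmetrizer on tensors skew in the last two factors. If
$r=r^{\alpha\beta}e_\alpha\tp e_\beta$ in a basis of $\g$, the antisymmetrization
of $[r_{12},r_{13}]$ is
$r^{\alpha\beta}r^{\gamma\delta}[e_\alpha,e_\gamma]e_\beta e_\delta$, which equals
$\frac14[r,r]$ by (\ref{Leibniz}).

\subsection{Lie algebroid $(\g\oplus\D\h)_{\Lc_0}$}
Following \cite{DM2}, let $(\g\oplus\D\h)_{\Lc_0}$ be the quotient of
$\Lc_0\tp(\g\oplus\D\h)$ by the $\Lc_0$-span of the elements
\begin{equation}
\label{rel}
\partial f=(\eta^i\tr f)h_i+(h_i\tr f)\eta^i,\qquad f\in\Lc_0.
\end{equation}
Its exterior algebra over $\Lc_0$ is
\[
\G=\bigl(\Lc_0\tp\wedge^\bullet(\g\oplus\D\h)\bigr)/J,
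\]
where $J$ is the ideal generated by all $\partial f$. We have
$[\partial f,f']=0$ by (\ref{base}), and $[\xi,\partial f]=\partial(\xi\tr f)$ for
$\xi\in\g\oplus\D\h$ by invariance of $\theta$. Hence the Schouten bracket
descends to $\G$, and $(\g\oplus\D\h)_{\Lc_0}$ is a Lie algebroid.

An element $\Lambda\in\G$ of degree $2$ defines a \emph{coboundary Lie
bialgebroid} if the derivation $d_*=\ad_\Lambda$ of $\G$ has zero square. The
other axiom of a Lie bialgebroid, compatibility of $d_*$ with the bracket, holds
for every $\Lambda$ by the Jacobi identity.

We call $P\in\G$ \emph{central} if $\ad_P=0$. It suffices to test this on the
generators $\Lc_0$, $\g$ and $\D\h$. The algebra $\Lc_0\tp\wedge^\bullet\g$ embeds
in $\G$, since $J$ lies in the ideal generated by $\D\h$, and it has zero bracket
with $\Lc_0$. Therefore
\begin{equation}
\label{central}
P\in\Lc_0\tp\wedge^\bullet\g\ \text{ is central}
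\quad\Longleftrightarrow\quad
P\ \text{ is $(\g\oplus\D\h)$-invariant}.
\end{equation}

\section{Dynamical r-matrices and twisting the differential}
\label{secMain}
\subsection{The differential of the double}
\label{subsecCE}
Recall that the Chevalley--Eilenberg differential of $\h$ with coefficients in
$\Lc_0$ is the odd derivation of $\Lc_0\tp\wedge^\bullet\h^*$ given by
\begin{equation}
\label{CE}
df=\eta^i(h_i\tr f),\qquad d\eta^m=-\tfrac12c_{ij}^m\eta^i\eta^j,
\end{equation}
and that its square is zero. Let $\varpi=\eta^ih_i\in\G$ be the r-matrix of the
double.

\begin{lemma}
\label{lemCE}
The derivation $d=\frac12\ad_\varpi$ of $\G$ vanishes on $\g$, satisfies
{\rm(\ref{CE})}, and has zero square.
\end{lemma}
\begin{proof}
By (\ref{Leibniz}), $2d=\eta^i\ad_{h_i}-h_j\ad_{\eta^j}$. This vanishes on $\g$.
Using $\partial f=0$ and (\ref{double}), we get
\begin{align*}
2df&=\eta^i(h_i\tr f)-h_j(\eta^j\tr f)=2\eta^i(h_i\tr f),\\
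2d\eta^m&=-c_{ij}^m\eta^i\eta^j+(b_i^{mj}+b_i^{jm})\eta^ih_j
=-c_{ij}^m\eta^i\eta^j.
\end{align*}
This is (\ref{CE}), so $d^2$ vanishes on $\Lc_0$ and on $\h^*_{op}$. The
interchange (\ref{swap}) preserves $J$ and replaces $d$ by $-d$, so $d^2$
vanishes on $\h\subset\D\h$ as well. Thus the derivation $d^2$ is zero on all
generators.
\end{proof}

\subsection{The theorem of Donin and Mudrov}
\label{subsecThm}
Put $\varpi'=\eta^ix_i\in\G$.

\begin{thm}[{\cite[Theorem 9.6]{DM2}}]
\label{main}
Let $r\in\Lc_0\tp\wedge^2\g$ and $\Lambda=r+\varpi+2\varpi'$.

a) If $r$ is a classical dynamical r-matrix, then $\ad_\Lambda^2=0$, so $\Lambda$
defines a coboundary Lie bialgebroid on $(\g\oplus\D\h)_{\Lc_0}$.

b) If $\h^*_{op}$ acts effectively on $\Lc_0$, then the converse is also true.
\end{thm}
\begin{proof}
Let $t=\varpi'+\frac12r$, so that $\ad_\Lambda=2(d+\ad_t)$. Since $d^2=0$,
formula (\ref{Jacobi}) gives $\ad_\Lambda^2=2\,\ad_F$, where
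\[
F=2dt+[t,t]
=\bigl(2d\varpi'+[\varpi',\varpi']\bigr)+\bigl(dr+[\varpi',r]\bigr)+\tfrac14[r,r].
\]
From (\ref{CE}) and $\ad_{\varpi'}=\eta^i\ad_{x_i}-x_i\ad_{\eta^i}$ we find
\begin{align*}
2d\varpi'+[\varpi',\varpi']
&=-\eta^i\eta^j[x_i,x_j]+\eta^i\eta^j[x_i,x_j]-x_i[\eta^i,\eta^j]x_j
=-\eta^m\nu(x_m),\\
dr+[\varpi',r]
&=\eta^i\bigl(h_i\tr r+[x_i,r]\bigr)-x_i(\eta^i\tr r).
\end{align*}
Comparing with (\ref{E}) and (\ref{phiS}), we obtain, for every $r$,
\begin{equation}
\label{curv}
\ad_\Lambda^2=2\,\ad_F,\qquad F=\eta^iE_i-\tfrac13\varphi.
\end{equation}

If $r$ is a dynamical r-matrix, then $F=-\frac13\varphi$ is central by
(\ref{central}). This proves a).

Conversely, if $F$ is central, then $0=[f,F]=-(\eta^i\tr f)E_i$ for all
$f\in\Lc_0$. Effectiveness, applied to the coefficients of the $E_i$ in a basis
of $\wedge^2\g$, gives $E_i=0$. Then $\varphi=-3F$ is invariant by
(\ref{central}). This proves b).
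\end{proof}

\begin{remark}
The proof in \cite{DM2} examines the components of $[\Lambda,\Lambda]$ with
three, two, one and no factors in $\D\h$. For the first, it uses the Yang--Baxter
equation in the double to identify $[\varpi,\varpi]$ with a multiple of
$[\theta_{12},\theta_{23}]$, and it needs the bracket of this tensor with any
function to lie in $J$. Here both facts are replaced by $d^2=0$. The second
component becomes the cancellation of $\eta^i\eta^j[x_i,x_j]$, which is the
Maurer--Cartan equation for the inclusion $\h\to\g$. The last two are the terms
of $F$, that is, the expressions in Definition \ref{defDRM}. The relations
(\ref{rel}) and the mixed bracket in (\ref{double}) enter the computation only
once, in Lemma \ref{lemCE}.
\end{remark}

\subsection{On the effectiveness condition}
\label{subsecEff}
The last step in \cite{DM2} also passes from $(\eta^i\tr f)E_i=0$ to $E_i=0$.
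Since the $E_i$ have coefficients in $\Lc_0$, that step uses effectiveness in our
sense. One might read the word as requiring only that
$\h^*_{op}\to\mathrm{Der}(\Lc_0)$ be injective. With that reading, part b) fails.

\begin{example}
Let $\g$ be the Heisenberg algebra with basis $x_1,x_2,y_1,y_2,z$, whose nonzero
brackets are given by $[x_1,y_1]=[x_2,y_2]=z$. Let $\h$ be spanned by $x_1,x_2$,
with $\nu=0$. Then $\D\h$ is abelian. Make $\Lc_0=k[u,v]$ a Poisson base algebra
by letting $h_1,h_2$ act by zero, $\eta^1$ by $\partial/\partial u$, and $\eta^2$
by $v\,\partial/\partial u$. The map $\h^*_{op}\to\mathrm{Der}(\Lc_0)$ is
injective. For $r=(y_2-vy_1)x_1$ we have
\[
E_1=-v\,zx_1,\qquad E_2=zx_1,\qquad \eta^i\tr r=0,\qquad [r,r]=2v\,zr,
\]
and therefore
\[
F=(\eta^2-v\eta^1)zx_1+\tfrac12v\,zr.
\]
This element commutes with $\Lc_0$, because $\eta^2-v\eta^1$ acts by zero. It
commutes with $\D\h$, which is abelian and annihilates $v$. It commutes with
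$\g$, because it is divisible by $z$ and $[\g,\g]=kz$. By (\ref{curv}), $\Lambda$
defines a coboundary Lie bialgebroid. But $E_2\neq0$, so $r$ is not a dynamical
r-matrix.
\end{example}

\begin{remark}
Formula (\ref{curv}) gives an exact criterion with no effectiveness assumption:
$\Lambda$ defines a coboundary Lie bialgebroid if and only if $\varphi$ is
invariant and $\eta^iE_i$ is central. Indeed, $\G$ is graded by the number of
factors from $\D\h$. The bracket with $\g\oplus\D\h$ preserves this number, and
the bracket with $\Lc_0$ lowers it by one. So $F$ is central if and only if both
of its terms are.
\end{remark}

\end{document}
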